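\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\re}{Re}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fv}{\mathfrak v}
\newcommand{\ee}{\mathbf e}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[The Hasse norm principle over global fields]{The Hasse norm principle for abelian extensions of global fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

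\begin{abstract}
Frei, Loughran and Newton counted abelian extensions of a number field by discriminant with infinitely many local conditions, assuming that these conditions allow all mild ramification. We give a necessary and sufficient criterion for completely arbitrary local conditions to hold for a positive proportion of extensions, over any global field. Over function fields of every characteristic we also prove an asymptotic formula when the Frobenius elements at the ramified places are restricted. This yields, for every non-cyclic finite abelian group $G$, an asymptotic formula for the number of $G$-extensions of a global function field which fail the Hasse norm principle. We classify the groups for which such failures have positive proportion; wild ramification makes the answer different from that for number fields.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

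\subsection{The Hasse norm principle}
Let $k$ be a global field and $G$ a non-trivial finite abelian group. A \emph{$G$-extension} of $k$ is a continuous surjection $\varphi:\Gal(k^{\rm sep}/k)\to G$. Write $K_\varphi$ for the field it cuts out and $\Delta(\varphi)$ for the absolute norm of the discriminant of $K_\varphi/k$. The \emph{Hasse norm principle} holds for $\varphi$ if each element of $k^*$ which is a norm from the ideles of $K_\varphi$ is a norm from $K_\varphi^*$. A property holds for $0\%$ of $G$-extensions if its frequency among those with $\Delta(\varphi)\le B$ tends to $0$, and for a \emph{positive proportion} if this frequency has positive lower limit.

Let $Q$ be the least prime factor of $|G|$. For number fields, Frei, Loughran and Newton \cite{FLN,FLNc} proved that the principle fails for $0\%$ of $G$-extensions if $G/G[Q]$ is cyclic, and for a positive proportion otherwise. They suggested extending their work to function fields, avoiding certain characteristics. Here we treat all characteristics.

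Biquadratic extensions already show why this matters. Such an extension fails the principle exactly when no decomposition group is the whole of $G$. Over $\QQ$, the proportion of failures has order $(\log B)^{-3/2}$ by work of Rome \cite{Rom}. In characteristic $2$ even the inertia group can be the whole of $G$, at almost any place, and we shall see that the proportion drops to order $(\log B)^{-5/2}$. For larger groups the classification itself changes.

Let $p$ be the characteristic of $k$ and $P$ the Sylow $p$-subgroup of $G$, with $P=0$ for a number field. Call $G$ \emph{exceptional} if $p$ is odd, $|G|$ is even and $P\cong\ZZ/p^t\ZZ\oplus\ZZ/p\ZZ$ for some $t\ge1$.

\begin{theorem}\label{thm:class}
Let $k$ be a global function field. Suppose that $G/G[Q]$ is cyclic, or that $G/P$ is cyclic and $G$ is not exceptional. Then the Hasse norm principle fails for $0\%$ of the $G$-extensions of $k$. For every other $G$ it fails for a positive proportion.
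\end{theorem}

Thus in characteristic $3$ there is a positive proportion of failures for $\ZZ/2\ZZ\oplus(\ZZ/3\ZZ)^2$, but not for $\ZZ/2\ZZ\oplus(\ZZ/3\ZZ)^3$, nor for any $3$-group.

In fact we count the failures asymptotically. We use the following convention. If $k$ is a function field with constant field $\FF_q$, then $B$ runs through the powers of $q$, and a function of $B$ is \emph{periodic} if it is periodic in $\log_qB$. If $k$ is a number field, then periodic means constant.

\begin{theorem}\label{thm:fail}
Let $k$ be a global function field and let $G$ be non-cyclic. There are rational numbers $a',b'>0$ and a positive periodic function $c$ such that the number of $G$-extensions with $\Delta(\varphi)\le B$ which fail the Hasse norm principle is
\[
(c(B)+o(1))B^{a'}(\log B)^{b'-1}.
\]
Suppose further that $G\cong\bigoplus_i\ZZ/p^{e_i}\ZZ$ with $e_1\ge e_2\ge\cdots$, and that $G$ is not of the form $\ZZ/2^t\ZZ\oplus\ZZ/2\ZZ$. Then the proportion of failures is $\asymp(\log B)^{-1+1/p}$ if $e_1>e_2$, and is $O(B^{-\gamma})$ for some $\gamma>0$ if $e_1=e_2$.
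\end{theorem}

The exponents are described in \S\ref{sec:HNP}. For example, if $p$ is odd and $G=(\ZZ/p\ZZ)^3$, then the numbers of all $G$-extensions and of failures have respective orders
\[
B^{(3p-2)/(p^4-p)}\qquad\text{and}\qquad B^{(2p-1)/(p^4-p^2)}(\log B)^{1/p}.
\]

\subsection{Norm one tori}
The same methods apply to weak approximation on the torus $\mathrm R^1_{K_\varphi/k}\mathbb G_{\rm m}$ of elements of norm one.

\begin{theorem}\label{thm:WA}
Let $k$ be a global function field. The number of $G$-extensions with $\Delta(\varphi)\le B$ whose norm one torus satisfies weak approximation is $(c(B)+o(1))B^{a_0}(\log B)^{b_0-1}$, with $a_0,b_0>0$ rational and $c$ positive and periodic. They form a positive proportion if and only if the Sylow $Q$-subgroup of $G$ is cyclic and, in addition, $P$ is cyclic or $G$ is exceptional.
\end{theorem}

Over $\QQ$, the corresponding asymptotic formula is due to Koymans and Rome \cite{KRwa}.

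\subsection{Counting with local conditions}
Our main results strengthen the main theorem of \cite{FLN} in two ways. By class field theory we view $\varphi$ as a homomorphism on the idele class group $C_k$, with local components $\varphi_v\in\Hom(k_v^*,G)$. Given subsets $\Lambda_v\subseteq\Hom(k_v^*,G)$ for all places $v$, we say that $\varphi$ \emph{satisfies} $\Lambda$ if $\varphi_v\in\Lambda_v$ for all $v$. Let $N(\Lambda,B)$ be the number of $G$-extensions which satisfy $\Lambda$ and have $\Delta(\varphi)\le B$. For number fields, \cite[Thm.~1.7]{FLN} gives an asymptotic formula for $N(\Lambda,B)$ with a power saving, provided that some $G$-extension satisfies $\Lambda$ and that
\begin{equation}\label{eq:FLN}
\text{for almost all $v$, the set $\Lambda_v$ contains every $\chi$ with $|\chi(\OO_v^*)|$ dividing $Q$.}
\end{equation}

Let $\OO_v^*=U_v^0\supset U_v^1\supset\cdots$ be the unit filtration and $q_v$ the size of the residue field. Put
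\[
\Delta_v(\chi)=q_v^{\,|G|\sum_{n\ge0}(1-1/|\chi(U_v^n)|)},
\]
with $\Delta_v=1$ at archimedean places. The conductor-discriminant formula says that $\Delta(\varphi)=\prod_v\Delta_v(\varphi_v)$. For $D\cong\bigoplus_{i=1}^r\ZZ/p^{e_i}\ZZ$ with $e_1\ge\dots\ge e_r\ge1$, let $e=e_2$, or $e=1$ if $r=1$, and put
\begin{equation}\label{eq:sigma}
\sigma(D)=\frac{r-\sum_{i=2}^rp^{-e_i}}{\sum_{j=0}^{e-1}p^{-j}\bigl(|D[p^j]|^{-1}-|D[p^{j+1}]|^{-1}\bigr)}.
\end{equation}
If $P$ is cyclic (for instance trivial) or $G$ is exceptional, define
\[
M=G[Q],\qquad a=\frac{Q}{(Q-1)|G|},\qquad \nu=\frac{|G[Q]|-1}{[k(\mu_Q):k]}.
\]
Otherwise define $M=P[p^e]$ and $a=\sigma(P)/|G|$, where $e$ is the number attached to $D=P$. In this case let $\nu=4$ if $P\cong\ZZ/2^t\ZZ\oplus\ZZ/2\ZZ$, and $\nu=1$ if not.

\begin{theorem}\label{thm:A}
Let $k$ be any global field and let $\Lambda$ be arbitrary.
\begin{enumerate}
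\item We have $N(\Lambda,B)=(c_\Lambda(B)+o(1))B^a(\log B)^{\nu-1}$, where $c_\Lambda$ is periodic and is either positive or identically zero.
\item The function $c_\Lambda$ is positive if and only if there is a $G$-extension $\varphi$ satisfying $\Lambda$ for which
\begin{equation}\label{eq:criterion}
\sum_v\ \sum_{\substack{\chi\notin\Lambda_v\\ \chi\equiv\varphi_v\bmod M}}\Delta_v(\chi)^{-a}<\infty .
\end{equation}
\item Suppose that some $G$-extension satisfies $\Lambda$ and that $\sum_v\sum_{\chi\notin\Lambda_v}\Delta_v(\chi)^{-s}$ converges for some $s<a$. Then
\[
N(\Lambda,B)=B^a\,\Pi(\log B)+O(B^{a-\gamma})
\]
for some $\gamma>0$, where $\Pi$ is a polynomial of degree $\nu-1$ with periodic coefficients and positive leading coefficient.
\end{enumerate}
\end{theorem}

For number fields, \eqref{eq:FLN} implies the convergence required in (3), so Theorem~\ref{thm:A} contains \cite[Thm.~1.7]{FLN}. Part (2) says exactly how far \eqref{eq:FLN} can be relaxed without losing a positive proportion. Only the $\chi$ congruent to $\varphi_v$ modulo $G[Q]$ matter. Of these, the unramified ones may be forbidden at finitely many places, and the ramified ones on any set of places with $\sum q_v^{-1}<\infty$.

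Our second counting theorem covers conditions which may have density zero, such as restrictions on all decomposition groups. A \emph{type} is a decreasing sequence $H=(H_n)_{n\ge0}$ of subgroups of $G$, eventually zero, such that $H_0\ne0$, $H_1=H_0\cap P$, the group $H_0/H_1$ is cyclic, and $pH_n\subseteq H_{pn}$ for $n\ge1$. A ramified $\chi$ at a finite place has the type $(\chi(U_v^n))_n$; for number fields we assume here that $v\nmid|G|$. Call $H$ \emph{tame} if $H_1=0$ and \emph{wild} if $H_1=H_0$. Put
\[
d(H)=|G|\sum_{n\ge0}\Bigl(1-\frac1{|H_n|}\Bigr),\qquad m(H)=\sum_{p\nmid n}\log_p|H_n|,
\]
where $m(H)=0$ for tame $H$. A \emph{family} is a set $\cD$ of subgroups of $G$ which contains the cyclic ones and is closed under passing to subgroups. Let
\[
a(\cD)=\max_{H:\,H_0\in\cD}\frac{1+m(H)}{d(H)},
\]
and call the types attaining this maximum \emph{leading}. They are determined in \S\ref{sec:types}. For a leading type let $\kappa(H)=1$ if $H$ is wild, and $\kappa(H)=(Q-1)/[k(\mu_Q):k]$ if $H$ is tame. We write $\pi_v$ for a uniformiser at $v$.

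\begin{theorem}\label{thm:B}
Let $k$ be a global function field and $\cD$ a family. For each leading type $H$ let $F_H\subseteq G$ be a union of cosets of $H_0$, the $F_H$ not all being empty. Assume that some $G$-extension satisfies $\Lambda$, and that
\begin{enumerate}
\item $\chi(\OO_v^*)\in\cD$ for all but finitely many pairs $(v,\chi)$ with $\chi\in\Lambda_v$;
\item for almost all $v$, the set $\Lambda_v$ contains every unramified $\chi$, and contains a $\chi$ of leading type $H$ precisely when $\chi(\pi_v)\in F_H$.
\end{enumerate}
Then there is a positive periodic function $c$ such that
\[
N(\Lambda,B)=(c(B)+o(1))B^{a(\cD)}(\log B)^{b-1},\qquad b=\sum_{H\ \mathrm{leading}}\kappa(H)\frac{|F_H|}{|G|}.
\]
\end{theorem}

Wright \cite{Wri} counted $G$-extensions by discriminant when $P=0$. For number fields, Koymans and Rome \cite{KR} proved that the density of failures of the Hasse norm principle exists, Alberts \cite{Alb23,Alb24} studied conditions on unramified places and explicit power savings, and Tavernier \cite{Tav} restricted the ramification type. When $P\ne0$, there are counts by discriminant for $\ZZ/p\ZZ$ and for elementary abelian $p$-groups, due to Lagemann \cite{Lag12} and Potthast \cite{Pot}. Other orderings are treated in \cite{Lag15,Gun,DY}, and He \cite{He} has proved equidistribution for the ordering by conductor. The order of growth of the unrestricted count, which we need as a denominator, is derived along the way. For a non-cyclic $p$-group, $a$ is the exponent conjectured in \cite{Lag15} if $e_1=e_2$, and is larger otherwise. For the Hasse norm principle in a non-abelian family over function fields, see \cite{DNTW}.

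\subsection{Proof strategy}
As in \cite{Wri,FLN}, we parametrise extensions by local data and detect the global compatibility condition with characters. For Theorem~\ref{thm:A} we fix the extension modulo $M$ and use dominated convergence, an idea taken from \cite{KR}.

In Theorem~\ref{thm:B} the conditions at different ramified places interact. We show that every frequency outside a short explicit list cancels on summing over a single place of large degree. In the tame case this follows from Weil's theorem, in the spirit of the linked variables of \cite{HB,KRwa}, and the surviving frequencies come from Hilbert reciprocity. In the wild case the cancellation comes from the many characters available at one place. It is controlled by the zeros of a logarithmic differential, a device used in \cite{Lag12,Pot}.

\subsection{Concluding remarks}
The proof of Theorem~\ref{thm:B} uses the Riemann hypothesis for curves, and we make no claim about its analogue for number fields. We do not evaluate the leading constants or quantify the terms $o(1)$. When \eqref{eq:criterion} fails and Theorem~\ref{thm:B} does not apply, we prove only that the density is zero.

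\subsection{Outline of the paper}
Section~\ref{sec:types} finds the leading types and Section~\ref{sec:harm} studies the resulting Euler products. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Sections~\ref{sec:A} and~\ref{sec:B}. The applications are in Section~\ref{sec:HNP}.

\subsection{Notation and conventions}
Homomorphisms are continuous, $A^\sim=\Hom(A,\QQ/\ZZ)$, $\ee(t)=\exp(2\pi it)$ and $k_0=k(\mu_Q)$. We fix a non-empty finite set $S$ of places with $\Pic\OO_S=0$. For number fields it contains the archimedean places and those dividing $|G|$. The letter $T$ denotes a finite set of places containing $S$, and $\|T\|$ is the product of the $q_v$ over its finite places. Implied constants may depend on $k,G,S$ and $\Lambda$.

A tuple $\chi_T=(\chi_v)_{v\in T}$ is also viewed as the homomorphism $\sum_{v\in T}\chi_v$ on $k^*$. We put $\Delta(\chi_T)=\prod_{v\in T}\Delta_v(\chi_v)$, and define $\Delta(\varphi)$ by the analogous product when $\varphi$ is not surjective. For a finite abelian group $A$, the finite groups $\Hom(\OO_T^*,A)$ and $\OO_T^*\otimes A^\sim$ are dual under $\pair{\chi}{u\otimes\xi}=\ee(\xi(\chi(u)))$.

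\section{Ramification types}\label{sec:types}

\subsection{The extremal wild types}

\begin{proposition}\label{prop:opt}
Let $0\ne D\subseteq P$, with $r,e_i,e$ and $\sigma=\sigma(D)$ as in \eqref{eq:sigma}. Let $H$ be a wild type with $H_0\subseteq D$, and put $m=m(H)$ and $\bar d=d(H)/|G|$. Then
\[
\sigma\bar d-m\ge1\qquad\text{and}\qquad\sigma\bar d-m\ge\tfrac12p^{-e_1}\bar d .
\]
The first inequality is an equality exactly in the following cases.
\begin{itemize}
\item[(a)] $r\ge2$, $H_{p^e}=0$, and $H_n=D[p^{e-j}]$ whenever $p^j\le n<p^{j+1}$ and $0\le j<e$.
\item[(b)] $r=1$ or $(p,r,e)=(2,2,1)$, and for some $2\le N\le p$ the groups $H_0=\dots=H_{N-1}$ have order $p$ and $H_N=0$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: Coordinates.}
Write $H_n\cong\bigoplus_{i=1}^r\ZZ/p^{e_i(n)}\ZZ$ with $e_1(n)\ge\dots\ge e_r(n)\ge0$. The invariants of a subgroup are at most those of the ambient group. Hence $e_i\ge e_i(n)\ge e_i(n+1)$ and $e_i(pn)\ge e_i(n)-1$. Put
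\[
N_{ij}=\#\{n\ge0:e_i(n)>j\},\qquad N_i=N_{i0},\qquad l_i=e_i(0).
\]
Then $N_1\ge\dots\ge N_r$ and $\bar d\le N_1$. For $1\le u\le e_i$ the integer $x_{iu}=\lceil N_{i,u-1}/p\rceil-N_{iu}$ is non-negative. It vanishes for $u>l_i$, and $x_{i,l_i}\ge1$ if $l_i\ge1$. Counting the integers prime to $p$ in $[0,N_{ij})$ gives
\begin{equation}\label{eq:m}
m=\sum_{i,j}\bigl(N_{ij}-\lceil N_{ij}/p\rceil\bigr)=\sum_i\Bigl(N_i-\sum_ux_{iu}\Bigr).
\end{equation}
By induction on $j$,
\begin{equation}\label{eq:N}
p^jN_{ij}\ge N_i-\sum_{u\le j}p^ux_{iu},\qquad\text{and in particular}\qquad\sum_up^ux_{iu}\ge N_i .
\end{equation}
If $H_0$ is cyclic, then $1+m\le N_1\le\frac p{p-1}\bar d$, with equality throughout exactly when $l_1=1$ and $N_1\le p$. Also $m\le(1-p^{-e_1})N_1$. This settles the case $r=1$, so assume that $r\ge2$.

\emph{Step 2: A linear lower bound for $\bar d$.}
Let $p^{\lambda_j}=|D[p^j]|$. The integers $\lambda_j+i-1$, for $0\le j<e_i$, are non-negative and distinct. Since $1-p^{-h}=(1-p^{-1})\sum_{0\le t<h}p^{-t}$, it follows that
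\[
1-|H_n|^{-1}\ge(1-p^{-1})\sum_{(i,j):\,j<e_i(n)}p^{1-i-\lambda_j}.
\]
Let $w_{ij}=(1-p^{-1})p^{1-i-\lambda_j}$ for $j<\min(e,e_i)$, and $w_{ij}=0$ otherwise. Summing over $n$ gives $\bar d\ge\sum w_{ij}N_{ij}$, strictly if $l_1>e$. Put $W_{iu}=\sum_{j\ge u}p^{u-j}w_{ij}$. From \eqref{eq:m} and \eqref{eq:N} we obtain
\begin{equation}\label{eq:lin}
m-\sigma\bar d\le\sum_i(1-\sigma W_{i0})N_i-\sum_iY_i,\qquad Y_i=\sum_{u\ge1}(1-\sigma W_{iu})x_{iu}.
\end{equation}
Note that $W_{i+1,u}\le W_{iu}/p$, with equality for $i=1$. The denominator in \eqref{eq:sigma} is $\sum_iW_{i0}$.

Let $\omega_i=\sigma\max_{u\ge1}W_{iu}$. We claim that $\omega_1+\omega_2<\frac12$. If $r=2$, then $W_{iu}\le p^{-2}W_{i0}$ for $u\ge1$ and $\sigma(W_{10}+W_{20})<2$, which suffices. If $r\ge3$, then $\sigma<r/(1-p^{-r})$ and $\lambda_j\ge r+2(j-1)$ for $1\le j\le e$. So for $u\ge1$ we have
\[
W_{1u}+W_{2u}\le p^{-r}\frac{1-p^{-2}}{1-p^{-3}}<p^{-r},
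\]
and $\omega_1+\omega_2<r/(p^r-1)\le\frac37$. This proves the claim.

\emph{Step 3: The inequalities.}
We have $1-\sigma W_{iu}>\frac12$ for $u\ge1$, and $W_{i,e_i}=0$. Hence \eqref{eq:N} gives
\begin{equation}\label{eq:Y}
Y_i\ge p^{-e_i}N_i ,
\end{equation}
with equality only if $x_{iu}=0$ for $u<e_i$ and $p^{e_i}\mid N_i$. Put $A_1=1$ and $A_i=1-p^{-e_i}$ for $i\ge2$, so that $\sum_i(A_i-\sigma W_{i0})=0$. We have $pA_{i+1}\ge1\ge A_i$, the second inequality being strict for $i\ge2$. So the ratios $A_i/W_{i0}$ are non-decreasing, and not all equal if $r\ge3$. Partial summation gives
\begin{equation}\label{eq:abel}
\sum_i(A_i-\sigma W_{i0})N_i\le0,
\end{equation}
and for $r\ge3$ equality forces $N_1=\dots=N_r$. By \eqref{eq:lin}--\eqref{eq:abel} we have $\sigma\bar d-m\ge Y_1\ge p^{-e_1}N_1$, which gives the second inequality of the proposition.

Now let $H_0$ be non-cyclic. If $l_1\ge e$, then $W_{1,l_1}=0$, so $Y_1\ge1$ and the first inequality follows. If $l_1<e$, then $X=\sum_ux_{2u}$ satisfies $X\ge1$ and $X\ge p^{1-e}N_2$. Hence
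\[
Y_1+Y_2\ge1-\omega_1+(1-\omega_2)X>1+X/2\ge1+p^{-e}N_2,
\]
and the first inequality holds strictly.

\emph{Step 4: Equality.}
Suppose that equality holds with $H_0$ non-cyclic. Then $l_1=e$ and $Y_1=1$, so $x_{1e}=1$ and the other $x_{1u}$ vanish. Thus $N_1\le p^e$. Equality in \eqref{eq:Y} for $i=2$ gives $N_2\ge p^e$. Together with equality in \eqref{eq:abel}, this shows that every $N_i$ is $p^e$. Therefore $N_{ij}=p^{e-j}$ for $j<\min(e,e_i)$, and the other $N_{ij}$ vanish. So the $H_n$ are isomorphic to the groups in (a), and hence equal to them. Conversely, in case (a) the numbers $1+m$ and $\bar d$ are $p^e$ times the numerator and denominator of \eqref{eq:sigma}.

Finally, apply what we have proved to the type with $H_n=D[p]$ for $n<p$ and $H_p=0$. This gives
\[
\sigma\ge\frac{1+r(p-1)}{p(1-p^{-r})}\ge\frac p{p-1},
\]
with equality throughout exactly when $(p,r,e)=(2,2,1)$. The case of cyclic $H_0$ now follows from Step 1.
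\end{proof}

\subsection{Leading types}

\begin{lemma}\label{lem:leading}
Let $\cD$ be a family.
\begin{enumerate}
\item The maximum $a(\cD)$ is attained, by finitely many types. There is $\delta>0$ such that $a(\cD)d(H)-m(H)-1\ge3\delta d(H)$ for all other types with $H_0\in\cD$.
\item Either the leading types are the tame types with $|H_0|=Q$, or they are all wild and as in Proposition~\ref{prop:opt}(a),(b) for various $D\in\cD$.
\item If $\cD$ consists of all subgroups, then $a(\cD)=a$, the groups $H_0$ of the leading types generate $M$, and $\sum_H\kappa(H)=\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $H$ is neither tame nor wild, replacing $H_0$ by $H_1$ preserves $m$ and lowers $d$ by a positive amount less than $|G|$. So $H$ is not leading. By Proposition~\ref{prop:opt} the maximum exists and $a(\cD)d(H)-m(H)\gg d(H)$. Only finitely many types have $d(H)$ below a given bound, so (1) follows.

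Among tame types, $|G|(1+m)/d$ has maximum $Q'/(Q'-1)$, where $Q'$ is the least prime factor of $|G/P|$, if there is one. This number is $2$ or is at most $3/2$. We compare it with $\sigma(D)$. If $p=2$, then $\sigma(D)\ge2>Q'/(Q'-1)$. Let $p$ be odd. Then $\sigma(D)=p/(p-1)$ for cyclic $D$, and
\[
\sigma(\ZZ/p^t\ZZ\oplus\ZZ/p\ZZ)=2-\frac{p-2}{p^2-1}\in\Bigl(\frac32,2\Bigr).
\]
Every other $D$ contains $(\ZZ/p\ZZ)^3$ or $(\ZZ/p^2\ZZ)^2$. So $\sigma(D)$ is at least
\[
\frac{3p-2}{p-p^{-2}}\qquad\text{or}\qquad\frac{2p^2-1}{p^2-1+p^{-1}-p^{-3}},
\]
and both of these exceed $2$. Thus $\sigma(D)\ne Q'/(Q'-1)$ in all cases. If $P\ne0$, then $\cD$ contains a group of order $p$, so tame types can lead only when $Q'=Q$. This proves (2), and (3) is read off from the same comparison.
\end{proof}

Let $p>0$ and $q_v=p^f$. There is an isomorphism
\begin{equation}\label{eq:units}
U_v^1\cong\prod_{i\ge1,\ p\nmid i}\ZZ_p^f
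\end{equation}
under which $U_v^n$ corresponds to $\prod_ip^{t_i}\ZZ_p^f$, where $t_i\ge0$ is minimal with $ip^{t_i}\ge n$; see \cite[Lem.~4.1]{Gun}. For a type $H$ it follows that
\[
X_v(H):=\{\chi:U_v^1\to G:\chi(U_v^n)\subseteq H_n\text{ for all }n\ge1\}\cong\prod_{p\nmid i}\Hom(\ZZ_p^f,H_i)
\]
has order $q_v^{m(H)}$. So, in any characteristic, $O(q_v^{m(H)})$ elements of $\Hom(k_v^*,G)$ have type $H$. There are $X^{O(1)}$ types with $d(H)\le X$, for $X\ge2$. Lemma~\ref{lem:leading}(1) therefore gives
\begin{equation}\label{eq:gap}
\sum_v\ \sum_{\substack{\chi\text{ ramified, not of leading type}\\ \chi(\OO_v^*)\in\cD}}\Delta_v(\chi)^{-a(\cD)+\delta}\ll1+\sum_v\sum_Hq_v^{-1-\delta}2^{-\delta d(H)}<\infty .
\end{equation}

\section{Harmonic analysis}\label{sec:harm}

\subsection{Local character sums}
Let $H$ be a leading type for some family, let $H_0\subseteq A\subseteq G$, and let $x\in\OO_T^*\otimes A^\sim$. Write $x_H$ for the image of $x$ in $\OO_T^*\otimes H_0^\sim$. For $v\notin T$ put
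\[
\tau_v(H,x)=q_v^{-m(H)}\sum_{\chi:\OO_v^*\to G\text{ of type }H}\pair\chi x .
\]

\begin{lemma}\label{lem:wild}
Let $H$ be wild. If $x_H=0$, then $\tau_v(H,x)=1+O(q_v^{-1})$. If $x_H\ne0$, then $\tau_v(H,x)=O(q_v^{-1})$ outside a set of places with $\prod q_v\ll\|T\|$.
\end{lemma}

\begin{proof}
Leading wild types satisfy $H_{pn}=H_{pn+1}$. Hence $\chi\in X_v(H)$ has type $H$ as soon as each of its components $\ZZ_p^f\to H_i$ is surjective. This fails for a proportion $O(q_v^{-1})$ of $X_v(H)$. So it suffices to show that, when $x_H\neq0$, the character $\pair\cdot x$ of $X_v(H)$ is non-trivial outside the stated set.

Choose a summand $\ZZ/p^t\ZZ$ of $H_0$ on which $x_H$ has a non-zero component in $\OO_T^*/\OO_T^{*p^t}$. This component is represented by $z^{p^j}$, where $j<t$ and $z\in\OO_T^*$ is not a $p$th power. The differential $dz/z$ is non-zero, and its poles are simple and lie in $T$. So its zeros satisfy $\prod q_v\ll\|T\|$. At any other $v\notin T$, the component of $z$ in the factor $i=1$ of \eqref{eq:units} is non-zero modulo $p$. Some homomorphism from this factor to $\ZZ/p^t\ZZ$ then sends $z$ to a generator, and it pairs non-trivially with $x$.
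\end{proof}

Now let $H$ be tame, so that $|H_0|=Q\ne p$. Fix an isomorphism $\mu_Q\cong\ZZ/Q\ZZ$. Characters of type $H$ exist only if $v$ splits completely in $k_0$. In that case each place $\fv\mid v$ of $k_0$ gives a $Q$th power residue symbol $\theta_\fv:\OO_v^*\to\ZZ/Q\ZZ$, and the characters of type $H$ are the $\theta_\fv g$ with $0\ne g\in H_0$. So
\begin{equation}\label{eq:tame}
\tau_v(H,x)=\frac1{[k_0:k]}\sum_{0\ne g\in H_0}\sum_{\fv\mid v}\pair{\theta_\fv g}x .
\end{equation}
Here $\fv\mapsto\pair{\theta_\fv g}x$ is the Hecke character of $k_0$ attached by Kummer theory to $x(g)\in\OO_T^*/\OO_T^{*Q}$. Its conductor has norm $\ll\|T\|^{O(1)}$. It is trivial only if $x_H=0$, because $Q\nmid[k_0:k]$. The inner sum in \eqref{eq:tame} is constant on each of the $\kappa(H)$ orbits of $\Gal(k_0/k)\subseteq(\ZZ/Q\ZZ)^*$ on $H_0\setminus\{0\}$.

\subsection{Euler products}
Since $\Pic\OO_T=0$, a homomorphism $\varphi:C_k\to G$ is the same thing as a tuple $\chi_T$ together with homomorphisms $\chi_v:\OO_v^*\to G$ for $v\notin T$, almost all zero, such that
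\begin{equation}\label{eq:cft}
\chi_T+\sum_{v\notin T}\chi_v=0\quad\text{on }\OO_T^* .
\end{equation}

Until the end of \S\ref{sec:A}, leading types refer to the family of all subgroups. Let $\cL$ be a set of leading types. Consider the $\varphi:C_k\to G$ with given components $\chi_T$ which at every $v\notin T$ are unramified or have type in $\cL$. Suppose that $A$ contains $\chi_T(\OO_T^*)$ and every $H_0$ with $H\in\cL$. Detecting \eqref{eq:cft} by characters gives, for $\re s>a$,
\begin{equation}\label{eq:poisson}
\sum_\varphi\Delta(\varphi)^{-s}=\frac{\Delta(\chi_T)^{-s}}{|\OO_T^*\otimes A^\sim|}\sum_{x\in\OO_T^*\otimes A^\sim}\pair{\chi_T}xE_T(x;s),
\end{equation}
where
\[
E_T(x;s)=\prod_{v\notin T}\Bigl(1+\sum_{H\in\cL}\tau_v(H,x)q_v^{m(H)-d(H)s}\Bigr).
\]
Let $Z(s)=s-a$ for number fields. For function fields let $Z(s)=1-q^{\ell(a-s)}$, where $\ell$ is a sufficiently divisible positive integer depending only on $k$ and $G$.

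\begin{lemma}\label{lem:euler}
Let $\nu'=\sum_{H\in\cL}\kappa(H)$. For each $\varepsilon>0$ there is $\gamma>0$ such that $Z(s)^{\nu'}E_T(x;s)$ is holomorphic and $\ll_\varepsilon\|T\|^\varepsilon(1+|s|)^{O(1)}$ on $\re s>a-\gamma$, uniformly in $T$ and $x$. The function $E_T(x;s)$ has a pole of order exactly $\nu'$ at $s=a$ if $x=0$. The order is smaller if $x_H\ne0$ for some $H\in\cL$.
\end{lemma}

\begin{proof}
In the wild case divide $E_T$ by the product of the $\zeta_k(d(H)s-m(H))$ over those $H\in\cL$ with $x_H=0$. In the tame case divide by the $\nu'$ Hecke $L$-functions at $s/a$ arising from \eqref{eq:tame}, one for each orbit. For small $\gamma$, the Euler factors of the quotient are $1+O(q_v^{-3/2})$, except at $T$ and at the places excluded in Lemma~\ref{lem:wild}. The remaining factors are holomorphic and bounded, so their product is $O_\varepsilon(\|T\|^\varepsilon)$. For $x=0$ the quotient is positive at $s=a$.

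Each function that we divided by has at most simple poles in the region, all at zeros of $Z$. It has a pole at $s=a$ only if its character is trivial. The convexity bound for Hecke $L$-functions completes the proof.
\end{proof}

We shall use the following Tauberian theorem. Let $F(s)$ be a series $\sum\Delta^{-s}$ which converges for $\re s>a$, where the $\Delta$ are positive integers, and powers of $q$ in the function field case. Suppose that $Z(s)^\nu F(s)$ is holomorphic of polynomial growth on a larger half-plane. Then the associated counting function is
\[
B^a\Pi(\log B)+O(B^{a-\gamma})
\]
for some $\gamma>0$, where $\deg\Pi<\nu$ and $\Pi$ has periodic coefficients (of period $\ell$ for function fields). The mean of the coefficient $c(B)$ of $(\log B)^{\nu-1}$ is a fixed positive multiple of $\lim_{s\to a}(s-a)^\nu F(s)$. For number fields see \cite[Thm.~A.1]{CLT}; for function fields this is Cauchy's formula.

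In the latter case $q^ac(qB)\ge c(B)$, as counting functions are monotone. So \emph{all values of $c$ are within a bounded factor of its mean}.

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

\subsection{Set-up}
Put $\cN(B)=B^a(\log2B)^{\nu-1}$. For $v\notin S$, call $\chi$ \emph{good} if it is unramified or of leading type.

By \eqref{eq:gap}, the discriminant series of $\bigoplus_{v}\Hom(\OO_v^*,G)$ is majorised term by term by $E_S(0;s)$ times a series which converges at $a-\delta$. Here $\cL$ consists of all leading types. So $O(\cN(B))$ of these tuples have discriminant at most $B$. Each tuple comes from $O(1)$ homomorphisms $C_k\to G$. Hence, uniformly in the finite set of places $R$ and in $\chi_R$,
\begin{equation}\label{eq:unif}
\#\{\varphi:C_k\to G:\ \varphi_R=\chi_R,\ \Delta(\varphi)\le B\}\ll\Delta(\chi_R)^{-a}\cN(B).
\end{equation}

Suppose that $\chi_T(\OO_T^*)\subseteq M$. By \eqref{eq:cft}, $\chi_T$ determines a homomorphism $\psi:C_k\to G/M$ unramified outside $T$. If $\psi$ is surjective, define the \emph{cell} $X(\chi_T)$ to be the set of $G$-extensions with components $\chi_T$ which are good outside $T$. All its members reduce to $\psi$.

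Apply \eqref{eq:poisson} with $A=M$ and all leading types. The groups $\Hom(\OO_T^*,H_0)$ generate $\Hom(\OO_T^*,M)$, since $M$ is elementary or equals some $H_0$. So only $x=0$ gives a pole of order $\nu$ at $s=a$. If a $\varphi$ in \eqref{eq:poisson} is not surjective, then its image does not contain $M$, and so $\varphi$ omits some leading type. By Lemma~\ref{lem:euler} such $\varphi$ number $o(\cN(B))$. Let
\[
E_v=1+q_v^{-1}\sum_H\tau_v(H,0).
\]
Since $|\OO_T^*\otimes M^\sim|\asymp|M|^{|T\setminus S|}$, the cell has counting function $(c(\chi_T;B)+o(1))\cN(B)$, where
\begin{equation}\label{eq:cell}
c(\chi_T;B)\asymp\Delta(\chi_T)^{-a}\prod_{v\in T\setminus S}(|M|E_v)^{-1}
\end{equation}
uniformly in $T$ and $\chi_T$.

\subsection{The density}
Fix a cell with $\chi_v\in\Lambda_v$ for all $v\in T$. For $v\notin T$, give each good lift $\chi$ of $\psi_v$ the mass $\Delta_v(\chi)^{-a}/(|M|E_v)$. These masses add up to $1$. Let $\mu_v$ be the mass of those in $\Lambda_v$.

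For finite $R\supseteq T$, the members of the cell which satisfy $\Lambda$ at the places of $R$ form a finite disjoint union of cells $X(\chi_R)$. By \eqref{eq:cell} their counting function is $(c_R(B)+o(1))\cN(B)$, with
\begin{equation}\label{eq:cR}
c_R(B)\asymp c(\chi_T;B)\prod_{v\in R\setminus T}\mu_v .
\end{equation}
As $R$ grows, $c_R$ decreases to a periodic limit $c_\infty$.

We claim that the members of the cell which satisfy $\Lambda$ have counting function $(c_\infty(B)+o(1))\cN(B)$. If $\sum_v(1-\mu_v)$ diverges, then $c_\infty=0$ and the claim is clear. If it converges, then \eqref{eq:unif} shows that the members violating $\Lambda$ at some $v\notin R$ number
\[
\ll\cN(B)\sum_{v\notin R}(1-\mu_v).
\]
The claim follows on letting $R$ grow. By \eqref{eq:gap}, the convergence of $\sum_v(1-\mu_v)$ is equivalent to \eqref{eq:criterion} for any member $\varphi$ of the cell.

The cells for which no $\chi_v$ with $v\in T\setminus S$ is good partition the $G$-extensions. The sum of $\Delta(\chi_T)^{-a}$ over these cells converges, by \eqref{eq:gap}. So \eqref{eq:unif} and dominated convergence give the formula in part (1). Monotonicity shows that $c_\Lambda$ is positive or identically zero.

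If $c_\Lambda>0$, then some cell has $c_\infty\ne0$. That cell contains a $\varphi$ satisfying $\Lambda$ and \eqref{eq:criterion}. Conversely, given such a $\varphi$, choose $T$ so large that $\varphi$ is unramified and $\mu_v>0$ outside $T$. Then \eqref{eq:cR} gives $c_\infty>0$ for the cell $X(\varphi_T)$. This proves part (2).

\subsection{The power saving}
Under the hypothesis of (3) we may enlarge $S$ so that $\Lambda_v$ contains all unramified $\chi$ for $v\notin S$. Put $\epsilon_v=1_{\Lambda_v}$ for $v\in S$, and $\epsilon_v=1_{\Lambda_v}-1_{\rm good}$ otherwise. For every $\varphi$ we have the finite expansion
\[
\prod_v1_{\Lambda_v}(\varphi_v)=\sum_{T\supseteq S}\ \prod_{v\in T}\epsilon_v(\varphi_v)\prod_{v\notin T}1_{\rm good}(\varphi_v).
\]
Let $J\subseteq G$. The discriminant series of the $\varphi:C_k\to J$ satisfying $\Lambda$ is thus the sum of the series \eqref{eq:poisson} over all $T$ and all $J$-valued $\chi_T$, with coefficients $\prod_{v\in T}\epsilon_v(\chi_v)$. Here $A=J$, and $\cL$ consists of the leading types with $H_0\subseteq J$.

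For the terms with non-zero coefficient we have $\|T\|\ll\Delta(\chi_T)$. By \eqref{eq:gap} and the hypothesis, the sum of $\Delta(\chi_T)^{-s}$ over these terms converges for some $s<a$. Lemma~\ref{lem:euler} now shows that $Z(s)^\nu$ times our series is holomorphic of polynomial growth on some half-plane $\re s>a-\gamma$. By M\"obius inversion over $J$, the same is true for the series of $G$-extensions satisfying $\Lambda$. The Tauberian theorem gives the formula in (3), and the leading coefficient is positive by (2). \qed

\section{Proof of Theorem \ref{thm:B}}\label{sec:B}

\subsection{Set-up}
In this section leading types refer to $\cD$. We write $a=a(\cD)$, and $M$ now denotes the group generated by the $H_0$ with $F_H\ne\emptyset$. For $J\subseteq M$ let $b(J)$ be the part of the sum defining $b$ which comes from types with $H_0\subseteq J$. Then $b(J)<b$ for $J\ne M$. Following Lemma~\ref{lem:leading}(2), we speak of the \emph{wild case} and the \emph{tame case}. The tame case with $k_0=k$ is called the \emph{Kummer case}.

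We use Weil's theorem in the following form \cite[Ch.~9]{Ros}. Let $\Theta$ be a Hecke character of $k$ or $k_0$ of finite order and conductor $\mathfrak f$, which does not come from a constant field extension. Then the sum of $\Theta$ over the places of norm $q^j$ is
\begin{equation}\label{eq:weil}
\ll(1+\deg\mathfrak f)q^{j/2}.
\end{equation}

Enlarge $S$ so that hypothesis (2) holds outside $S$. For $v\notin S$ we take $\pi_v$ to be a generator of the corresponding prime of $\OO_S$.

In the tame case we make a more careful choice. Let $Y=\prod_{v\in S}k_v^*/k_v^{*Q}$. We may assume that $\OO_S^*/\OO_S^{*Q}\to Y$ is injective. Indeed, by Chebotarev's theorem we can add places which detect the finitely many non-trivial classes of the original $S$-units. Any element of the new kernel is represented by one of the original $S$-units, since the class group was trivial. Fix a complement $Y'$ to the image of $\OO_S^*$ in $Y$, and choose each $\pi_v$ with image in $Y'$.

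\begin{lemma}\label{lem:hecke}
In the tame case, let $\lambda$ be a character of $\prod_{w\in S}k_w^*\times\prod_{w\in T\setminus S}\OO_w^*$ of order dividing $|G|$, with $\lambda^Q$ trivial on $\OO_S^*$. Then $v\mapsto\lambda(\pi_v)$, for $v\notin T$, is a Hecke character of order dividing $|G|$ and unramified outside $T$. Its conductor exponents equal those of $\lambda$ outside $S$, and differ from them by at most $1$ on $S$.
\end{lemma}

\begin{proof}
Multiplying $\lambda$ by a character of $Y/Y'$ makes it trivial on $\OO_S^*$ without changing any $\lambda(\pi_v)$. Then $\lambda^{-1}$ defines a character of $C_k$, as in \eqref{eq:cft}. This character is trivial on the principal idele $\pi_v$, so its value at $v$ is $\lambda(\pi_v)$.
\end{proof}

In the Kummer case, Hilbert reciprocity gives a skew-symmetric bilinear form $\beta:Y\times Y\to\ZZ/Q\ZZ$ such that
\begin{equation}\label{eq:recip}
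\theta_w(\pi_v)-\theta_v(\pi_w)=\beta(\pi_v,\pi_w)\qquad\text{for distinct }v,w\notin S.
\end{equation}

A \emph{datum} is a triple $\ft=(T,\chi_T,J)$ with the following properties: $\chi_v$ is ramified for $v\in T\setminus S$; we have $\chi_T(\OO_T^*)\subseteq J\subseteq M$; and the resulting homomorphism $\psi:C_k\to G/J$, unramified outside $T$, is surjective. Put $h=\log_q\Delta(\chi_T)$, so that $\log\|T\|\ll1+h$.

For $v\notin T$, call $\chi_v\in\Lambda_v$ \emph{admissible} if it has leading type and lifts $\psi_v$. The lifting condition means that $\chi_v(\OO_v^*)\subseteq J$ and that
\[
f_v:=\chi_T(\pi_v)+\chi_v(\pi_v)\in J .
\]
A \emph{configuration} is a tuple $\chi_V$ of admissible characters, indexed by a finite set $V$ disjoint from $T$. Its \emph{degree} is $h+\log_q\Delta(\chi_V)$, and its \emph{weight} is $\Delta(\chi_V)^{-a}$. The restriction $\Sigma$ of $\chi_T+\chi_V$ to
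\[
\OO_{T\cup V}^*=\OO_T^*\times\langle\pi_v:v\in V\rangle
\]
takes values in $J$. By \eqref{eq:cft}, the configuration comes from a (unique) $\varphi:C_k\to G$ unramified outside $T\cup V$ exactly when $\Sigma=0$.

We shall replace the condition $\Sigma=0$ by a weight $|J|^{-|V|}\Psi$. Put $\Psi=0$ if $\Sigma$ is non-zero on $\OO_T^*$. Otherwise put $\Psi=1$, except in the Kummer case. There we write $\chi_v=\theta_vg_v$ on $\OO_v^*$ and put
\begin{equation}\label{eq:Psi}
\Psi=\sum_\eta\ee\Bigl(\sum_{v\in V}\eta\bigl(g_v,\Sigma(\pi_v)\bigr)\Bigr),
\end{equation}
where $\eta$ runs over the alternating forms $J\times J\to\QQ/\ZZ$. By orthogonality, $0\le\Psi\ll1$.

\subsection{An upper bound}
For $v\notin T$, regard the Frobenius element $\psi(v)$ as a coset of $J$. If $H_0\subseteq J$, then
\[
w_{v,H}:=\frac1{|J|}\sum_{\chi\text{ admissible of type }H}\Delta_v(\chi)^{-a}=\frac{\tau_v(H,0)\,|F_H\cap\psi(v)|}{|J|\,q_v}=\frac{\rho_H(v)}{q_v}+O(q_v^{-2}),
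\]
where $\rho_H(v)$ depends only on the Frobenius element of $v$ in $K_\psi k_0/k$. The map $\psi$ is surjective and $[k_0:k]$ is prime to $|G|$. So $\rho_H$ has mean $\kappa(H)|F_H|/|G|$.

\begin{lemma}\label{lem:upper}
There is a constant $C$ with the following property. For every datum, every $J'\subseteq J$ and every $n\ge2$, the sum of $|J|^{-|V|}\Delta(\chi_V)^{-a}$ over the configurations of degree $n$ with all inertia groups in $J'$ is $\ll(1+h)^Cn^{b(J')-1}$.
\end{lemma}

\begin{proof}
We may assume that $h\le n$. Sums over $H$ are restricted to $H_0\subseteq J'$. The quantity to be bounded is at most $z_{n-h}$, where
\[
\sum_iz_iu^i=\exp\Bigl(\sum_{v,H}w_{v,H}u^{d(H)\deg v}\Bigr)=\exp\Bigl(\sum_jA_j\frac{u^j}j\Bigr)
\]
and $0\le A_j\ll1$. Differentiation gives $iz_i=\sum_jA_jz_{i-j}$. Hence
\[
z_{n-h}\ll\frac1{1+n-h}\sum_{i\le n}z_i\le\frac{1+h}n\exp\Bigl(\sum_{\deg v\le n}\sum_Hw_{v,H}\Bigr).
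\]
Expand $\sum_H\rho_H$ in characters of $\Gal(K_\psi k_0/k)$. These have bounded order and conductors of degree $\ll1+h$. The places of degree $O(1+h)$, which include those of $T$, contribute $O(\log(2+h))$ to the last sum. Beyond this range each non-trivial character contributes $O(1)$. This follows from \eqref{eq:weil}, or, for a character $\zeta^{\deg v}$, from the convergence of $\sum_j\zeta^j/j$. So the sum is at most $b(J')\log n+O(\log(2+h))$.
\end{proof}

\subsection{Cancellation}
Let $y=C_1\log n$, where $C_1$ is a sufficiently large constant. Call a place \emph{large} if its degree exceeds $y$, and \emph{small} otherwise. A configuration is \emph{full} if its inertia groups at large places generate $J$.

\begin{proposition}\label{prop:cancel}
Uniformly in the datum, we have
\[
\sum_{\chi_V\ \mathrm{full\ of\ degree}\ n}\Delta(\chi_V)^{-a}\bigl(1_{\Sigma=0}-|J|^{-|V|}\Psi\bigr)\ll n^{-1}.
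\]
\end{proposition}

\begin{proof}
\emph{Step 1: Fourier expansion.} We have
\[
1_{\Sigma=0}=\frac{|J|^{-|V|}}{|\OO_T^*\otimes J^\sim|}\sum_{x\in\OO_T^*\otimes J^\sim}\ \sum_{\xi\in(J^\sim)^V}\pair\Sigma x\,\ee\Bigl(\sum_{v\in V}\xi_v(\Sigma(\pi_v))\Bigr).
\]
In the Kummer case call $\xi$ \emph{principal} if there is an alternating $\eta$ with $\xi_v=\eta(g_v,\cdot)$ for all $v$. Such an $\eta$ is unique, by fullness. In the other cases only $\xi=0$ is principal. The principal $\xi$ contribute exactly $|J|^{-|V|}\Psi$. It remains to bound the rest, uniformly for fixed $x$.

Order $V$ as $v_1,\dots,v_r$, introducing a factor $1/r!$. In the tame case also choose $\fv_i\mid v_i$, introducing a factor $[k_0:k]^{-r}$, and write $\chi_{v_i}=\theta_{\fv_i}g_i$ on units. Group the terms by their \emph{pattern}. This consists of $r$, the degrees $n_i$ of the $v_i$, the types $H^{(i)}$, the $\xi_i$, and in the tame case the $g_i$. The degree, fullness and principality depend only on the pattern. We shall show that each non-principal pattern contributes
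\begin{equation}\label{eq:pattern}
\ll\frac{n^2q^{-y/2}}{r!}\prod_{i=1}^r\frac{C_2}{n_i},
\end{equation}
with $C_2$ independent of $C_1$. All $n_i$ are at most $n$, so the sum of \eqref{eq:pattern} over patterns is $\ll n^{O(1)}q^{-y/2}$. This suffices when $C_1$ is large.

\emph{Step 2: Choice of a variable.}
Suppose that some $\xi_i$ is non-zero on $H_0^{(i)}$. Then the contribution vanishes, as one sees by letting $\chi_{v_i}(\pi_{v_i})$ run through a coset of $H_0^{(i)}$. So assume that each $\xi_i$ vanishes on $H_0^{(i)}$.

Outside the Kummer case some $\xi_j$ is non-zero. By fullness there is a large $v_i$ such that $\xi_j$ is non-zero on $H_0^{(i)}$, and necessarily $i\ne j$.

In the Kummer case there are $i\ne j$, with $v_i$ large, such that
\begin{equation}\label{eq:linked}
\xi_i(g_j)+\xi_j(g_i)\ne0 .
\end{equation}
Indeed, suppose not. Choose a basis of $J$ among the $g_i$ at large places, and define $\eta$ by $\eta(g_i,\cdot)=\xi_i$ on this basis. Then $\eta$ is alternating, and $\xi_j(g_i)=-\xi_i(g_j)=\eta(g_j,g_i)$ for every $j$ and every basis vector $g_i$. So $\xi$ would be principal.

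Now fix the places and characters with index different from $i$. The trivial bound for the sum over these is $\prod_{l\ne i}(C_2/n_l)$. Write $v=v_i$, $H=H^{(i)}$ and $\chi=\chi_v|_{\OO_v^*}$. Fix also $f=f_v\in J$, and put $x'=x+\sum_{l\ne i}\pi_{v_l}\otimes\xi_l$. The part of the summand which still varies is
\begin{equation}\label{eq:summand}
q_v^{-m(H)-1}\,\pair\chi{x'}\ \ee\Bigl(\sum_{l\ne i}\xi_i(\chi_{v_l}(\pi_v))\Bigr)\ 1_{F_H}\bigl(f-\chi_T(\pi_v)\bigr).
\end{equation}
To prove \eqref{eq:pattern}, it is enough to show that the sum of \eqref{eq:summand} is $O(nq^{-n_i/2})$.

\emph{Step 3: The wild case.}
Taking the valuation at $v_j$ shows that $x'_H\ne0$. Apply Lemma~\ref{lem:wild} with $T\cup\{v_l:l\ne i\}$ in place of $T$. The sum of \eqref{eq:summand} over $\chi$ is $O(q_v^{-2})$, except at $O(n)$ places $v$, where it is $O(q_v^{-1})$. The total is $O(nq^{-n_i})$.

\emph{Step 4: The tame case.}
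Here $\chi=\theta_\fv g_i$, and we sum over $\fv$. Expand $1_{F_H}$ in characters of $G$. By Lemma~\ref{lem:hecke}, the expression \eqref{eq:summand} is $q^{-n_i}$ times a bounded linear combination of Hecke characters $\Theta(\fv)$ of $k_0$, with conductors of degree $O(n)$. Each $\Theta$ is the Kummer character of $x'(g_i)$ times a character coming from $k$. We claim that $\Theta$ is ramified above $v_j$.

Suppose that $k_0\ne k$. The Kummer character is ramified above $v_j$, because $\xi_j(g_i)\ne0$. A non-trivial element of $\Gal(k_0/k)$ raises it to a power not congruent to $1$ modulo $Q$, and fixes the character coming from $k$. So the quotient of $\Theta$ by one of its conjugates is ramified above $v_j$, and hence so is $\Theta$.

Suppose that $k_0=k$. The only part of $\Theta$ which can ramify at $v_j$ is
\[
v\mapsto\ee\bigl(\xi_j(g_i)\theta_v(\pi_{v_j})+\xi_i(g_j)\theta_{v_j}(\pi_v)\bigr).
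\]
By \eqref{eq:recip} and Lemma~\ref{lem:hecke}, this equals $\ee\bigl((\xi_j(g_i)+\xi_i(g_j))\theta_v(\pi_{v_j})\bigr)$ up to a character unramified outside $S$. It is therefore ramified at $v_j$, by \eqref{eq:linked}. This proves the claim.

Our sum runs over all places of $k_0$ of norm $q^{n_i}$, apart from $O(q^{n_i/2})$ which are not of degree one over $k$ and $O(n)$ which lie above $T$ or the other $v_l$. So \eqref{eq:weil} gives the required bound.
\end{proof}

\subsection{Configurations which are not full}
Let $\ft=(T,\chi_T,M)$ be a datum. Let $W_\ft(n)$ be the total weight of its configurations of degree $n$ which come from $G$-extensions, and let
\[
W^*_\ft(n)=\sum_{\chi_V\text{ of degree }n}|M|^{-|V|}\Delta(\chi_V)^{-a}\,\Psi .
\]

\begin{lemma}\label{lem:model}
There is $\varepsilon>0$ such that, uniformly in $\ft$,
\[
W^*_\ft(n)\ll(1+h)^Cn^{b-1}\qquad\text{and}\qquad W_\ft(n)-W^*_\ft(n)\ll(1+h)^Cn^{b-1-\varepsilon}.
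\]
\end{lemma}

\begin{proof}
The first bound is Lemma~\ref{lem:upper}. A full configuration with $\Sigma=0$ gives a surjective $\varphi$. So, by Proposition~\ref{prop:cancel}, it suffices to bound the contribution to each sum of the configurations which are not full.

For such a configuration, let $J\ne M$ be generated by the inertia groups at the large places. Move the small places of $V$ into $T$, obtaining a set $T'$, and let $h'$ be the resulting increase in $h$. We first fix $J$ and the characters at the small places.

For $W^*_\ft$, apply Lemma~\ref{lem:upper} to the datum $(T',\chi_{T'},M)$ and the subgroup $J$. For $W_\ft$, note that $\varphi\bmod J$ is surjective and unramified outside $T'$. So $(T',\chi_{T'},J)$ is a datum, and the large places form a full configuration for it with $\Sigma=0$. Apply Proposition~\ref{prop:cancel} and Lemma~\ref{lem:upper} to this datum. In both cases the sum over the large places is
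\[
\ll(1+h)^C(1+h')^Cn^{b(J)-1}.
\]
We have $(1+h')^C\ll y^C\exp(h'/y)$. So the weighted sum of $(1+h')^C$ over the choices at the small places is
\[
\ll y^C\prod_{\deg v\le y}\bigl(1+O(q_v^{-1})\bigr)\ll(\log n)^{O(1)}.
\]
As $b(J)<b$, the lemma follows.
\end{proof}

\subsection{The main term}
Fix a datum $\ft=(T,\chi_T,M)$. Until \eqref{eq:Wt}, implied constants may depend on it. Define the \emph{class} of an admissible pair $(v,\chi_v)$ to be the restriction of $\chi_v$ to $\OO_T^*$. In the Kummer case the class also records $g_v$, $f_v$ and the image of $\pi_v$ in $Y$. There are finitely many classes $\mathfrak c$. By \eqref{eq:recip}, the inner sum in \eqref{eq:Psi} equals
\[
\sum_{v\in V}\eta(g_v,f_v)+\sum_{\{v,w\}\subseteq V}\beta(\pi_v,\pi_w)\,\eta(g_v,g_w).
\]
Pairs in the same class contribute $0$ to the second sum. Thus, in all cases, $\Psi$ depends only on the residues modulo $|G|$ of the numbers $N_{\mathfrak c}$ of members of each class.

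Write $w_{v,H}=\sum_{\mathfrak c}w_{v,H,\mathfrak c}$ according to the class. Then
\[
w_{v,H,\mathfrak c}=\rho_{H,\mathfrak c}(v)q_v^{-1}+O(q_v^{-2}),\qquad\sum_{\mathfrak c}\rho_{H,\mathfrak c}=\rho_H .
\]
Here $\rho_{H,\mathfrak c}\ge0$ depends only on the Frobenius class of $v$ in a finite Galois extension of $k$ which is abelian of exponent dividing $|G|$ over $k_0$. In the tame case this follows from Kummer theory and Lemma~\ref{lem:hecke}. In the wild case it follows from Lemma~\ref{lem:wild}, which shows that the restrictions to $\OO_T^*$ are equidistributed in $\Hom(\OO_T^*,H_0)$ up to an error $O(q_v^{-1})$.

Expand $\Psi$ in characters of the $N_{\mathfrak c}$ modulo $|G|$. This expresses $\sum_nW^*_\ft(n)u^{n-h}$ as a finite linear combination of the products
\[
\Phi_\lambda(u)=\prod_{v\notin T}\Bigl(1+\sum_{H,\mathfrak c}\lambda(\mathfrak c)w_{v,H,\mathfrak c}u^{d(H)\deg v}\Bigr),
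\]
where $\lambda$ assigns a $|G|$th root of unity to each class.

We use Chebotarev's theorem with Weil's error term \cite[Ch.~9]{Ros}. It shows that $jq^{-j}\sum_{\deg v=j}\rho_{H,\mathfrak c}(v)$ is, up to $O(jq^{-j/2})$, a periodic function of $j$ with the same mean as $\rho_{H,\mathfrak c}$. The period is the degree of the constant field extension involved, so it divides $|G|[k_0:k]$. Therefore $\Phi_\lambda(u)$ equals $\exp(\sum_jA_ju^j/j)$ times a function holomorphic near the closed unit disc, where $A_j$ is periodic and $|A_j|$ has mean at most $b$. Writing $A_j=\sum_\zeta b_\zeta\zeta^j$, we obtain
\begin{equation}\label{eq:sing}
\Phi_\lambda(u)=\Omega_\lambda(u)\prod_\zeta(1-\zeta u)^{-b_\zeta},\qquad|b_\zeta|\le b .
\end{equation}
Here $\Omega_\lambda$ is holomorphic near the closed unit disc, and $\zeta$ runs over roots of unity of order bounded independently of $\ft$.

For each $\zeta$, either $b_\zeta=b$ or $\re b_\zeta<b$. By singularity analysis \cite[Thm.~VI.5]{FS}, the singularity at $\zeta^{-1}$ contributes a constant times $\zeta^nn^{b_\zeta-1}$ to the $n$th coefficient, with an error $o(n^{b-1})$. With Lemma~\ref{lem:model} this gives
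\begin{equation}\label{eq:Wt}
W_\ft(n)=(c_\ft(n)+o(1))n^{b-1},
\end{equation}
where $c_\ft\ge0$ is periodic, with a period independent of $\ft$.

Sort the $G$-extensions satisfying $\Lambda$ by $(T,\varphi_T)$, where $T$ consists of $S$ and the ramified places which are not of leading type. Each $(T,\varphi_T,M)$ is a datum. The number of these extensions with $\Delta(\varphi)=q^n$ is
\[
q^{an}\sum_\ft q^{-ah}W_\ft(n).
\]
By \eqref{eq:gap} and hypothesis (1), the sum $\sum_\ft q^{-ah}(1+h)^C$ over these data converges. Lemma~\ref{lem:model}, \eqref{eq:Wt} and dominated convergence show that the number above is $(c_0(n)+o(1))q^{an}n^{b-1}$, with $c_0\ge0$ periodic. Summing over degrees gives the formula of Theorem~\ref{thm:B} with
\[
c(q^n)=\sum_{j\ge0}q^{-aj}c_0(n-j).
\]

\subsection{Positivity of the constant}
It remains to show that $c_0$ is not identically zero. Let $\varphi$ be a $G$-extension satisfying $\Lambda$. Let $T$ consist of $S$ and all places where $\varphi$ ramifies, and take $\ft=(T,\varphi_T,M)$. Every extension counted by $W_\ft$ satisfies $\Lambda$, so $c_0\ge q^{-ah}c_\ft$. It therefore suffices to prove that
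\begin{equation}\label{eq:lower}
\sum_nW^*_\ft(n)u^n\gg(1-u)^{-b}\qquad\text{as }u\to1^- .
\end{equation}

Since $\varphi_T$ vanishes on $\OO_T^*$, we have $\Psi\ge1$ whenever $|G|$ divides every $N_{\mathfrak c}$. As $\Psi\ge0$, we may discard all other configurations. Let $b(\mathfrak c)$ be the mean of $\sum_H\rho_{H,\mathfrak c}$, so that $\sum_{\mathfrak c}b(\mathfrak c)=b$. We also discard the classes with $b(\mathfrak c)=0$. What remains is $u^h$ times the average of the $\Phi_\lambda(u)$, formed with the remaining classes only.

In \eqref{eq:sing} we have $b_1=\sum_{\mathfrak c}\lambda(\mathfrak c)b(\mathfrak c)$. For $\lambda\ne1$ this has real part less than $b$, so $\Phi_\lambda(u)=o((1-u)^{-b})$. For $\lambda=1$ the Euler factors are positive at $u=1$, so $\Omega_1(1)\ne0$ and $\Phi_1(u)\gg(1-u)^{-b}$. This proves \eqref{eq:lower}, and with it Theorem~\ref{thm:B}. \qed

\section{The Hasse principle and weak approximation}\label{sec:HNP}

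In this section $k$ is a function field, and $M,a,\nu$ are as in the introduction.

\subsection{Decomposition groups}
For subgroups $A,A'$ of $G$, let $A\wedge A'$ be the subgroup of $\wedge^2G$ generated by the $g\wedge g'$ with $g\in A$ and $g'\in A'$. For a $G$-extension with decomposition groups $D_v=\varphi_v(k_v^*)$, put
\[
I(\varphi)=\sum_vD_v\wedge D_v .
\]
By Tate's theorem \cite[\S11.4]{Tat}, the Hasse norm principle holds if and only if $I(\varphi)=\wedge^2G$. By Voskresenski\u\i's exact sequence, the norm one torus satisfies weak approximation if and only if $I(\varphi)=0$. For the latter see \cite{CTS}, and see \cite{FLNc,KRwa} for this formulation. Both results are consequences of Tate--Nakayama duality and hold over every global field.

The next lemma is a version of a classical construction of Scholz.

\begin{lemma}\label{lem:exist}
There is a $G$-extension of $k$ with only cyclic decomposition groups.
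\end{lemma}

\begin{proof}
We use induction, starting from the trivial group. Write $G=G'\oplus\ZZ/n\ZZ$ with $n$ a prime power. Let $\varphi'$ be such an extension for $G'$, unramified outside $T$. We first find a place $w\notin T$ which splits completely in $K_{\varphi'}$, and a surjection $\OO_w^*\to\ZZ/n\ZZ$ which vanishes on $\OO_T^*$.

If $p\nmid n$, take $w$ completely split in $K_{\varphi'}(\mu_n,\sqrt[n]{\OO_T^*})$; then any surjection will do. If $p\mid n$, take any $w\notin T$ split in $K_{\varphi'}$. By \eqref{eq:units}, $\Hom(\OO_w^*,\ZZ/n\ZZ)$ is free of infinite rank over $\ZZ/n\ZZ$. Two of its basis elements agree on $\OO_T^*$, and we take their difference.

By \eqref{eq:cft} we obtain $\chi:C_k\to\ZZ/n\ZZ$ which is trivial at $T$, totally ramified at $w$ and unramified elsewhere. Then $(\varphi',\chi)$ is as required.
\end{proof}

For a subgroup $I\subseteq\wedge^2G$, consider the family $\cD_I=\{D:D\wedge D\subseteq I\}$. The local conditions $D_v\in\cD_I$ satisfy the hypotheses of Theorem~\ref{thm:B}, by Lemma~\ref{lem:exist}, with
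\[
F_H=\{g\in G:H_0\wedge\langle g\rangle\subseteq I\}.
\]
Hence the number $N_I(B)$ of $G$-extensions with $I(\varphi)\subseteq I$ and $\Delta(\varphi)\le B$ satisfies
\begin{equation}\label{eq:NI}
N_I(B)=(c_I(B)+o(1))B^{a_I}(\log B)^{b_I-1}.
\end{equation}
Here $c_I$ is positive and periodic, $a_I=a(\cD_I)$, and $b_I=\sum_H\kappa(H)/[G:F_H]$, the sum being over the leading types of $\cD_I$.

We have $a_I\le a$. If equality holds, then the leading types of $\cD_I$ are those leading types of the family of all subgroups for which $H_0\in\cD_I$. So Lemma~\ref{lem:leading}(3) shows that $N_I$ counts a positive proportion of all $G$-extensions if
\begin{equation}\label{eq:MG}
M\wedge G\subseteq I,
\end{equation}
and $0\%$ of them otherwise.

\subsection{Proof of Theorem \ref{thm:class}}
The failures have positive proportion if \eqref{eq:MG} holds for some proper subgroup $I$, and have density zero otherwise. As $\wedge^2G/(M\wedge G)\cong\wedge^2(G/M)$, the density is zero exactly when $G/M$ is cyclic. It remains to compare this with the conditions in the theorem.

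If $P$ is cyclic, then $M=G[Q]$, and $G/P$ can be cyclic only when $G$ is. If $G$ is exceptional, then $G/M=G/G[2]$ is not cyclic, and neither condition holds. In the remaining case $P/M$ is cyclic, so $G/M$ is cyclic if and only if $G/P$ is. Moreover, in that case $G/G[Q]$ can be cyclic only if $Q=p$, and then $G/P$ is cyclic too. \qed

\subsection{Proof of Theorem \ref{thm:fail}}
By inclusion-exclusion, the number of failures is an integral linear combination of the $N_I(B)$ with $I$ proper. It is also at least as large as each of them. So \eqref{eq:NI} gives the asymptotic formula with positive $c$, where
\[
(a',b')=\max_{I\ne\wedge^2G}(a_I,b_I)
\]
in the lexicographic order.

Now let $G$ be a $p$-group as in the second part of the theorem. The family of all subgroups has a single leading type, with $H_0=M$, and $\nu=1$. If $e_1=e_2$, then $M=G$ lies in no $\cD_I$ with $I$ proper, so $a'<a$.

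If $e_1>e_2$, then $D=M+pG$ has index $p$. The subgroup $I=D\wedge D$ is proper, as one sees in $\wedge^2(G/pG)$. For this $I$ we have $a_I=a$ and $F_H\supseteq D$. For no proper $I$ can $F_H$ equal $G$, since $M\wedge G=\wedge^2G$. Thus $(a',b')=(a,1/p)$. \qed

\medskip
We also record the two examples from the introduction. For $p=2$ and $G=(\ZZ/2\ZZ)^2$ we have $\nu=4$ and $a'=a$. The family $\cD_0$ has three leading types, each with $[G:F_H]=2$, so $b'=3/2$. For odd $p$ and $G=(\ZZ/p\ZZ)^3$, a maximal $I$ is the kernel of an alternating form of rank $2$. The leading types correspond to the $p+1$ isotropic planes, and $F_H=H_0$ for each. So $a'=\sigma((\ZZ/p\ZZ)^2)/p^3$ and $b'=1+1/p$.

\subsection{Proof of Theorem \ref{thm:WA}}
The asymptotic formula is \eqref{eq:NI} with $I=0$. By \eqref{eq:MG}, the proportion is positive if and only if $M\wedge G=0$. The group $M$ is an $l$-group containing $G[l]$, for some prime $l$. If the Sylow $l$-subgroup is cyclic, then $M\wedge G=0$. If it is not, let $g_1,g_2$ generate its two largest cyclic summands, where $g_2$ has the smaller order $l^t$. Then $l^{t-1}g_2\wedge g_1$ is a non-zero element of $M\wedge G$. The stated criterion now follows from the definition of $M$. \qed

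\end{document}
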